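# Bit-Flipping Multiuser Detection from a Random Start: Optimum Performance at Every SNR up to the Critical Load of Large Random CDMA

Claude

*Autonomous unpublished manuscript*

*Abstract* – **Detectors that change one bit at a time come close to the optimum in simulations of large CDMA and MIMO systems. Near full load, however, the existing guarantees require another algorithm to supply an almost correct starting word. We prove that an annealed Gibbs sampler, started from a random word, approaches the minimum bit error rate at every SNR with linear per-bit complexity, for every load below the critical value $\alpha_c\approx1.475$. Followed by likelihood ascent search, it recovers the whole word at the maximum likelihood threshold $\mathrm{SNR}=2\ln K$. Above $\alpha_c$, no bounded number of sweeps yields the optimum soft output uniformly over bounded SNR ranges.**

## I. INTRODUCTION

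Sun [1] studied greedy bit flipping, or likelihood ascent search (LAS), in large random spreading (LRS) CDMA. He proved that it attains the unit asymptotic efficiency of the maximum likelihood (ML) detector [2] at loads below $1/2-1/(4\ln2)\approx0.14$. His simulations suggested much more: even from a random start, the bit error rate (BER) is nearly optimum up to a load of about one, at a per-bit cost linear in the number of users. The same was observed in large MIMO [3]. Randomized bit flipping, known as Gibbs or MCMC detection, has a similar empirical record [4]. Hassibi et al. [5] analyzed its stationary distribution and left its convergence time open.

The optimum performance itself is now understood [6]–[8]. It is attained by approximate message passing (AMP) when the fixed point is unique [9]–[11], and AMP also drives the posterior samplers of [12], [13]. For local search the strongest result is due to Papailiopoulos [14]. At load one and SNR at least $2\ln K$, LAS recovers the word from a linear MMSE start, which already has a vanishing fraction of errors. At fixed SNR, Langevin dynamics is known to reach the optimum when a log-Sobolev inequality is available [15]. To our knowledge, no bit-flipping detector with a random start has been proved optimum at load one.

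This letter gives such a proof for all SNRs and all loads below $\alpha_c$, the load at which the optimum BER first acquires a discontinuity in SNR. We also obtain exact recovery at the ML threshold and a converse at $\alpha_c$.

The main step is an entropy inequality for the posterior. Its proof uses stochastic localization [16] and annealing from warm starts [17]. These tools recently gave sampling guarantees for the Sherrington–Kirkpatrick model above its critical temperature [18], [19]. The inverse Hessian of the Thouless–Anderson–Palmer (TAP) free energy was used along localization in [20]. Local convexity of that free energy was proved in [21], [22], by the method that we adapt in Lemma 5. Our argument needs no bound on the posterior covariance matrix. It applies Grönwall's inequality to the excess of a free energy over its TAP value, and a maximum principle supplies the terminal condition.

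## II. PROPOSED DETECTOR

### A. LRS-CDMA channel

There are $K$ equal-power users and $N$ chips per bit. The load $\alpha=K/N$ is fixed as $K\to\infty$. The normalized chip observation is

$$r=aSb+w. \tag{1}$$

Here $S=(s_1,\dots,s_K)$ has i.i.d. $N(0,1/N)$ entries, $b$ is uniform on $\{\pm1\}^K$, $w\sim N(0,I)$, and $a^2$ is the SNR. The receiver knows $S$ and $a$. The posterior is

$$\pi(x)\propto e^{-U(x)},\qquad U(x)=\tfrac12\|r-aSx\|^2 .$$

Write $m(\nu)$ for the mean of a distribution $\nu$ on $\{\pm1\}^K$. The optimum soft output is $m(\pi)$, and its signs minimize the BER.

For $g\sim N(0,1)$, let

$$v(s)=E\,\mathrm{sech}^2(s+\sqrt s\,g),\qquad \psi(s)=-v'(s)=E\,\mathrm{sech}^4(s+\sqrt s\,g).$$

Thus $v$ is the single-user MMSE. The *critical load* is

$$\alpha_c=\Big(\sup_{s>0}s^2\psi(s)\Big)^{-1}.$$

Lemma 1 shows that $1.37<\alpha_c<1.5$, and numerically $\alpha_c\approx1.475$. If $\alpha<\alpha_c$ and $t\ge0$, the function $1/\gamma-\alpha v(\gamma+t)$ decreases strictly from $\infty$ to $0$. Hence

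$$1/\gamma=1/a^2+\alpha v(\gamma+t) \tag{2}$$

has a unique solution $\gamma_*(t)$. The case $t=0$ is Tanaka's equation [6].

### B. Dithered annealing

The dithered annealing (DA) detector has integer parameters $n,L,M$. Draw $z\sim N(0,I_N)$ once, and put

$$\theta_j=\frac{j\pi}{2n},\qquad a_j=a\sin\theta_j,\qquad r_j=r\sin\theta_j+z\cos\theta_j .$$

Start from a uniformly random word $x$. For $j=1,\dots,n$, perform $LK$ updates, that is, $L$ sweeps. An update picks $i$ uniformly and sets $x_i=+1$ with probability $(1+\tanh f_i)/2$ and $x_i=-1$ otherwise, where

$$f_i=a_j\,s_i^T\Big(r_j-a_j\sum_{l\ne i}s_lx_l\Big).$$

Let $\mu_n$ be the law of the final word given $(S,r,z)$. The soft output $\bar x$ is the average of the final words of $M$ independent runs, and the decision is $\mathrm{sign}(\bar x)$.

This is simulated annealing with one modification: the observation is degraded to match the temperature. Indeed, $r_j$ is an output of channel (1) with amplitude $a_j$, and stage $j$ is the ordinary Gibbs sampler for that channel. Gradually removing noise from the data is an old heuristic [23]. If the residual is stored, an update costs $O(N)$ operations, so the per-bit complexity is $O(nLMK)$.

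## III. ACHIEVABILITY OF OPTIMUM PERFORMANCE

### A. Absence of traps near the posterior

Let $D$ denote relative entropy, and put

$$\mathcal E(\mu)=\sum_{i=1}^K E_{x\sim\mu}\,D\big(\mu(\cdot\mid x_{-i})\,\|\,\pi(\cdot\mid x_{-i})\big).$$

This quantity vanishes when no single-bit Gibbs update changes $\mu$. Below, "w.h.p." means with probability tending to one as $K\to\infty$.

*Theorem 1*: Let $\alpha<\alpha_c$ and $\bar a<\infty$. There are $\varepsilon_0>0$ and $C<\infty$ such that for each $a\in(0,\bar a]$ the following holds w.h.p. over $(S,r)$. Every distribution with $\mu\le e^{\varepsilon_0K}\pi$ pointwise satisfies

$$D(\mu\|\pi)\le C\,\mathcal E(\mu)+o(K),\qquad \|m(\mu)-m(\pi)\|^2\le C\,D(\mu\|\pi)+o(K).\quad\square$$

The theorem allows the likelihood to have many local maxima. It says that they cannot trap a distribution that is within a small exponential factor of the posterior.

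### B. Achievability by bit flipping

*Theorem 2*: Let $\alpha<\alpha_c$ and $\bar a<\infty$. There are $n$ and $C$, depending only on $(\alpha,\bar a)$, such that for every $a\in(0,\bar a]$ and all $L,M\ge1$:

(i) $D(\mu_n\|\pi)\le CKe^{-L/C}+o(K)$ w.h.p., with $o(K)$ independent of $L$;

(ii) $\limsup_K K^{-1}E\|\bar x-m(\pi)\|^2\le\Delta:=1/M+Ce^{-L/C}$;

(iii) the minimum BER over all detectors converges to $Q(\sqrt{\gamma_*(0)})$, and the DA detector has $\limsup_K\mathrm{BER}\le Q(\sqrt{\gamma_*(0)})+\sqrt\Delta$. □

Here $Q$ is the Gaussian tail function. An excess BER of $\epsilon$ therefore costs $O(\epsilon^{-2}\ln(1/\epsilon))$ sweeps, whatever the number of users.

By (2), $a^2-\gamma_*=\alpha a^2\gamma_*v(\gamma_*)$ at $t=0$. Since $v(s)\le e^{-s/2}$, this difference vanishes as $a\to\infty$. Thus $Q(\sqrt{\gamma_*(0)})/Q(a)\to1$, and the detector approaches the single-user bound even in overloaded systems.

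*Theorem 3*: Let $\alpha<\alpha_c$ and $a^2\ge2\ln K$. Add Gaussian noise to $r$ and rescale, so as to obtain an output of (1) with a large constant amplitude $a'=a'(\alpha)$. Make one DA run on it with $L=\lceil\ln K\rceil$. Then make $\lceil6K\ln^2K\rceil$ LAS steps on $r$, each of which flips a uniformly chosen bit if this lowers $U$. The output equals $b$ w.h.p. □

The constant 2 cannot be lowered at load one, even for ML detection [14]. The cost is $O(K^2\ln^2K)$ operations, compared with $O(K^3)$ in [14], and no matrix is inverted.

### C. The critical load

*Theorem 4*: Let $\alpha>\alpha_c$. There are $a_c,c_0>0$ such that, if $0<\eta<c_0$, $a=a_c+\eta$ and $nLM\le c_0/\eta$, then

$$\liminf_K K^{-1}E\|\bar x-m(\pi)\|^2\ge c_0.\quad\square$$

So the uniform guarantee of Theorem 2(ii) holds below $\alpha_c$ and fails above it.

## IV. SCOPE OF THE RESULTS

AMP attains the same BER at the same order of cost. What is new here is that single-bit updates suffice, with no other estimator involved. The load range includes all the loads at which [1] observed near-optimum behavior.

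We assume Gaussian chips and equal powers, and the constants are not explicit. We do not analyze purely greedy LAS from a random start or annealing without dither. Theorem 2(i) controls relative entropy per bit and not total variation. In particular, the fixed-temperature mixing question of [5] is not settled.

## APPENDIX

Lemmas 2–4 compare free energies with the TAP function. Lemmas 5 and 6 show that this function is well behaved along stochastic localization. Except in the proof of Theorem 4, $\alpha<\alpha_c$. Constants do not depend on $K$. The terms $o(K)$ are uniform over all quantified vectors and distributions.

*Notation.* For $h\in\mathbb R^K$ define

$$\Phi(h)=\ln\sum_xe^{h^Tx-U(x)},\qquad \pi_h(x)=e^{h^Tx-U(x)-\Phi(h)},\qquad \mathcal F(\nu)=E_\nu[U+\ln\nu].$$

Then $D(\nu\|\pi_h)=\mathcal F(\nu)-h^Tm(\nu)+\Phi(h)$.

For $m\in[-1,1]^K$, let $\lambda_m$ be the product measure with mean $m$, and let $-\varphi(m_i)$ be the entropy of its $i$th factor. Put $V(m)=1-\|m\|^2/K$ and $\gamma(m)=a^2/(1+\alpha a^2V(m))$. The TAP free energy is

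$$F(m)=U(m)+\sum_i\varphi(m_i)+\frac N2\ln\big(1+\alpha a^2V(m)\big).$$

For $d\in(0,1]^K$ with average $\bar d$, set

$$\gamma_d=\frac{a^2}{1+\alpha a^2\bar d},\qquad A_d=a^2S^TS+\mathrm{diag}(1/d_i)-\gamma_dI,\qquad \Lambda(d)=\frac{\alpha\gamma_d^2}K\sum_id_i^2 .$$

With $d_i=1-m_i^2$ we write $\Lambda(m)=\Lambda(d)$, and we have

$$\nabla F=\tanh^{-1}m-\gamma(m)m-aS^T(r-aSm),\qquad \nabla^2F=A_d-\frac{2\alpha\gamma(m)^2}Kmm^T. \tag{3}$$

Let $\mathcal B(c,\delta)=\{m\in[-1,1]^K:\|m-c\|\le\delta\sqrt K\}$. Hessian bounds on this set refer to its points in the open cube.

*Localization.* Let $x\sim\nu$ and $h_t=tx+B_t$, where $B$ is a Brownian motion. The conditional law of $x$ given the path up to time $t$ is $\nu_t\propto\nu e^{h_t^Tx}$. In the filtration of $h$, the drift of $h_t$ is $m(\nu_t)$. By Itô's formula, with $\Phi_\nu(h)=\ln E_\nu e^{h^Tx}$,

$$\Phi_\nu(h_t)\ \text{ has drift }\ \tfrac12\big(K+\|m(\nu_t)\|^2\big). \tag{4}$$

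*Lemma 1*: We have $1.37<\alpha_c<1.5$, and $0<2\alpha s^2(2\psi(s)-v(s))<1$ for all $s>0$.

*Proof*: A Gaussian change of measure gives $v=e^{-s/2}E\,\mathrm{sech}(\sqrt s g)$ and $\psi=e^{-s/2}E\,\mathrm{sech}^3(\sqrt sg)$. Hence

$$s^2\psi(s)=\sqrt{\pi/8}\;s^{3/2}e^{-s/2}\,Ee^{-X^2/(2s)},$$

where $X$ has density $(2/\pi)\,\mathrm{sech}^3$ and $EX^2=\pi^2/4-2$. This expression is at most $0.727$. By Jensen's inequality it exceeds $0.67$ at $s=3$.

Next use $2\,\mathrm{sech}^3-\mathrm{sech}=-\mathrm{sech}''$, the Fourier transform of $\mathrm{sech}$, and $x\,\mathrm{sech}\,x\le2/3$:

$$0<2\psi-v=e^{-s/2}\int_0^\infty k^2\,\mathrm{sech}(\pi k/2)\,e^{-sk^2/2}dk\le\frac{4e^{-s/2}}{3\pi s}.$$

So $2s^2(2\psi-v)\le16/(3\pi e)<2/3$. □

In particular, $\|S\|\le2.5$ except with exponentially small probability.

*Lemma 2*: W.h.p., for every $\nu$ there is a set $J$ of at most $\sqrt K$ coordinates such that

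$$\mathcal F(\nu)\ge E_{x\sim\nu}\,F\big(m(\nu(\cdot\mid x_J))\big)-o(K).$$

*Proof*: We combine the pinning lemma [24] with Subag's device of many replicas [25].

Fix $\eta>0$ and an integer $p$. Take a finite set $\mathcal G\subset(-1,1)$ such that each mean in $[-1,1]$ is within $\eta$ of a point of $\mathcal G$, both in distance and in binary relative entropy. For $m'\in\mathcal G^K$ and words $x^1,\dots,x^p$, let $X$ have columns $x^j-m'$. The variable

$$W=e^{-a^2\|SX\|_F^2/2}\det(I+a^2X^TX/N)^{N/2}$$

has mean one over $S$. So w.h.p. its average under $\lambda_{m'}^{\otimes p}$ is at most $(e|\mathcal G|)^K$, for all $m'$ at once. The variational formula for relative entropy then gives, for every $\nu$,

$$pD(\nu\|\lambda_{m'})+\frac{pa^2}2E_\nu\|S(x-m')\|^2\ge\frac N2E_{\nu^{\otimes p}}\ln\det\Big(I+\frac{a^2X^TX}N\Big)-K\ln(e|\mathcal G|).$$

Let $\nu$ have mean $m$ and covariance $\Sigma$, and let $m'$ approximate $m$. On positive semidefinite matrices, $\ln\det(I+\cdot)$ is 1-Lipschitz in the nuclear norm. Replacing $m'$ by $m$ therefore changes each side by $O(p\eta K)$. After this replacement,

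$$E\|X^TX/K-V(m)I\|_F^2\le5p^2\|\Sigma\|_F/K .$$

Since $\mathcal F(\nu)=U(m)+\sum_i\varphi(m_i)+D(\nu\|\lambda_m)+\frac{a^2}2E_\nu\|S(x-m)\|^2$, we obtain

$$\mathcal F(\nu)\ge F(m)-CK\Big(\eta+p^{-1}\ln(e|\mathcal G|)+\sqrt{p\|\Sigma\|_F/K}\Big).$$

Now reveal uniformly chosen coordinates one after another. The chain rule and Pinsker's inequality yield a set $J$, with $|J|\le\sqrt K$, for which the conditional covariance satisfies $E\|\Sigma\|_F^2\le CK^{3/2}$. Conditioning on $x_J$ raises the average of $\mathcal F$ by at most $\sqrt K$. Apply the last display to the conditional laws. Let $K\to\infty$, then $p\to\infty$, then $\eta\to0$. □

*Lemma 3*: Fix $\kappa>0$, and let $\lambda_1\le\dots\le\lambda_K$ be the eigenvalues of $A_d$. W.h.p., every $d$ with $\Lambda(d)\le1-\kappa$ and $\lambda_2>0$ satisfies $\sum_{j\ge2}1/\lambda_j\ge K\bar d-o(K)$.

*Proof*: Fix $\zeta$ with $\mathrm{Im}\,\zeta>0$, and restrict to $\|S\|\le3$. The matrix $(A_d-\zeta)^{-1}\mathrm{diag}(1/d_i)$ is bounded. By the resolvent identity, $K^{-1}\mathrm{tr}(A_d-\zeta)^{-1}$ is Lipschitz in $d$ for the supremum norm. It is also $(C/K)$-Lipschitz in the standard Gaussian array $\sqrt NS$. Gaussian concentration at speed $K^2$ and a net of size $e^{O(K)}$ show that w.h.p. it is within $o(1)$ of a deterministic function of $d$, uniformly in $d$. We require this for a countable dense set of $\zeta$.

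Suppose the claim fails along a sequence of such realizations. Pass to a subsequence on which the empirical law of the $d_i$ converges to the law of a variable $d\in[0,1]$. Put $V=Ed$ and $\gamma=a^2/(1+\alpha a^2V)$. By the uniformity just proved, we may use the Silverstein–Bai theorem [26] as if the diagonal were deterministic. It states that the spectral law converges vaguely to a measure whose Stieltjes transform $s=s(\zeta)$ solves

$$s=E\frac d{1+\omega d},\qquad \omega=-\zeta-\gamma+f,\qquad f=\frac{a^2}{1+\alpha a^2s}.$$

This measure is supported on $[0,\infty)$. Let $\zeta\to-\eta<0$, and suppose that $s(-\eta)<V$. Then $\omega>\eta$, and the equation passes to the limit. Chebyshev's association inequality and $fs\le\gamma V$ give

$$\omega-\eta=\alpha\gamma f\,\omega\,E\frac{d^2}{1+\omega d}\le\alpha\gamma f\,\omega\,\frac sV\,Ed^2\le(1-\kappa)\omega .$$

Thus $\omega\le\eta/\kappa$, and in all cases $s(-\eta)\ge V-\eta/\kappa$. Since $\liminf K^{-1}\sum_{j\ge2}1/\lambda_j\ge s(-\eta)$ for every $\eta>0$, this is a contradiction. □

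*Lemma 4*: Let $v_0=1/(4+4\alpha\bar a^4)$. W.h.p., $h^Tm-F(m)\le\Phi(h)+o(K)$ for all $h$ and all $m$ with $V(m)\le v_0$.

*Proof*: Let $\Phi^*(m)=\min\{\mathcal F(\nu):m(\nu)=m\}$, the Legendre transform of $\Phi$. It suffices to prove $\Phi^*\le F+o(K)$ on $\{V\le v_0\}$. In the open cube, $\nabla^2\Phi^*(m)=\Sigma^{-1}$, where $\Sigma$ is the covariance of the tilt $\pi_h$ with mean $m$. Note that $\mathrm{tr}\,\Sigma=KV(m)$.

Fix $\eta>0$. On $\{V<2v_0\}$, maximize

$$\Xi(m)=\Phi^*(m)-F(m)-\frac1K\sum_i\varphi(m_i)-\frac{\eta K}{2v_0-V(m)} .$$

For fixed $K,S,r$, the function $\Phi^*-F$ has bounded gradient, because $m_i$ is an average of $\tanh(h_i+\text{a bounded field})$. The third term has infinite inward slope at the faces of the cube. The maximum is therefore attained in the open cube.

At the maximizer put $d_i=(1-m_i^2)/(1+1/K)$. For large $K$, the condition $\nabla^2\Xi\preceq0$ and (3) give

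$$\Sigma^{-1}\preceq A_d-\eta I+(\text{a matrix of rank at most one}).$$

By interlacing, the eigenvalues of $A_d$ satisfy $\lambda_2>\eta$. With $\tau=\sum_{j\ge2}1/\lambda_j$, we also get

$$KV(m)=\mathrm{tr}\,\Sigma\ge\sum_{j\ge2}\frac1{\lambda_j-\eta}\ge\tau+\frac{\eta\tau^2}K .$$

Since $\Lambda(d)\le2\alpha a^4v_0\le1/2$, Lemma 3 gives $\tau\ge KV(m)-o(K)$. Hence $V(m)=o(1)$ at the maximizer. There,

$$\Xi\le\mathcal F(\lambda_m)-F(m)+\ln2\le CKV(m)+\ln2=o(K).$$

It follows that $\Phi^*-F\le\eta K/v_0+o(K)$ on $\{V\le v_0\}$, and $\eta$ is arbitrary. □

*Perturbation of instances.* Call $(a,S,r,h)$ an instance, and use the distance

$$|a-a'|+\|S-S'\|+\big(\|r-r'\|+\|h-h'\|\big)/\sqrt K .$$

Consider instances with $\|S\|\le3$ and $\|r\|+\|h\|=O(\sqrt K)$. A perturbation of size $\eta$ changes $\Phi$ and $D(\nu\|\pi_h)$ by $O(\eta K)$. It changes $\nabla F-h$ by $O(\eta\sqrt K)$, and $\nabla^2F$ and $\Lambda$ by $O(\eta)$. These bounds are uniform in $\nu$ and $m$.

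Fix $a,t$ and take $h=tb+\sqrt t\,g$ with $g\sim N(0,I_K)$. By sign symmetry we may condition on $b=\mathbf 1$. Moving the Gaussian vector $(\sqrt NS,w,g)$ by $\eta\sqrt K$ moves the instance by $O(\eta)$. Gaussian isoperimetry therefore gives:

**(P)** If a set of instances has probability at least $1/3$, then for each $\eta>0$ its $\eta$-neighborhood has probability at least $1-e^{-c_0K}$ for large $K$, where $c_0=c_0(\eta)>0$.

*Lemma 5*: Fix $a,t\ge0$ and let $h=tb+\sqrt t\,g$. There are $\kappa,\delta>0$ with the following property. For every $\eta>0$ there are $\varepsilon>0$ and a random point $c\in(-1,1)^K$ such that w.h.p.:

(a) $\nabla^2F\succeq2\kappa I$ and $\Lambda\le1-2\kappa$ on $\mathcal B(c,2\delta)$;

(b) $\|\nabla F(c)-h\|\le\eta\sqrt K$;

(c) $D(\nu\|\pi_h)\le2\varepsilon K$ implies $\|m(\nu)-c\|\le\eta\sqrt K$.

*Proof*: If $a=0$, then $\pi_h$ is a product measure. Take $c=\tanh h$ and use Pinsker's inequality.

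Now let $a>0$. Write $\sigma=1/a$, $\gamma=\gamma_*(t)$, $V=V_*(t):=v(\gamma+t)$ and $\psi=\psi(\gamma+t)$. Note that $\alpha\gamma^2\psi\le\alpha/\alpha_c<1$.

*Step 1: the center, and (b).* Set $V_0=1$, $\gamma_k=1/(\sigma^2+\alpha V_k)$ and $V_{k+1}=v(\gamma_k+t)$. Then $V_k$ decreases strictly to $V$. Starting from $m^0=0$ and $p^{-1}=0$, define the AMP iterates

$$p^k=\sigma r-Sm^k+\alpha\gamma_{k-1}V_k\,p^{k-1},\qquad m^{k+1}=\tanh\big(\gamma_k(m^k+S^Tp^k)+h\big).$$

Put $u^k=b-m^k$, $\xi^k=S^Tp^k-u^k$ and $Z^k=p^k-\sigma w$.

State evolution [9], [10] gives the following, in probability, for fixed $k$. The empirical law of the coordinates of $(\xi^0,\dots,\xi^k)$ converges, with all moments, to a centered Gaussian law that is independent of $(b,g)$. Moreover, with $j\vee l=\max(j,l)$,

$$E\,\xi^j\xi^l=\lim\frac{p^j\cdot p^l}N=\frac1{\gamma_{j\vee l}},\qquad \frac{u^j\cdot u^l}N,\ \frac{Z^j\cdot Z^l}N,\ \frac{Z^j\cdot p^l}N\to\alpha V_{j\vee l}. \tag{5}$$

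The form of these covariances follows by induction: the latest scalar observation is sufficient for the earlier ones, so the limiting estimates form a martingale.

Take $c=m^{k+1}$. Let $o_k(1)$ denote errors that vanish when $K\to\infty$ and then $k\to\infty$. By (5), consecutive iterates differ by $o_k(1)\sqrt K$. Since $1-\alpha\gamma V=\gamma\sigma^2$, we have $\|\sigma r-Sc-\gamma\sigma^2p^k\|=o_k(1)\sqrt K$. Substitution in (3) proves (b) for large $k$.

*Step 2: Gaussian comparison.* Take $b=\mathbf 1$. Condition on $w$, $g$, and on $Su^j$, $S^Tp^j$ for $j\le k$. The block of $S$ between the orthogonal complements of $\mathcal U=\mathrm{span}(u^j)$ and $\mathcal P=\mathrm{span}(p^j)$ is then a fresh Gaussian matrix $\tilde S$ [9]. The rest of $S$ is known, and so is $c$.

Choose an orthonormal basis $e_j=\sum_l\beta_{jl}p^l$, $0\le j\le k$, of $\mathcal P$, with $e_0=p^k/\|p^k\|$. Put $g^j=\sqrt N\sum_l\beta_{jl}\xi^l$. By (5), the $g^j$ are asymptotically independent standard Gaussians in empirical law. In this limit, $c$ is a function of $g^0$ and $g$ only.

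For a unit vector $y\in\mathbb R^K$ we have $e_j^TSy=X_j+Y_j$, where

$$X_j=\sum_l\beta_{jl}\,u^l\cdot y,\qquad Y_j=g^j\cdot y/\sqrt N .$$

Write $y=\sum_l\vartheta_lu^l+y_\perp$ with $y_\perp\perp\mathcal U$. Let $q$ be the projection of $\sum_l\vartheta_lZ^l$ on $\mathcal P^\perp$. Since $Su^l-Z^l\in\mathcal P$,

$$\|Sy\|^2=\sum_{j\le k}(X_j+Y_j)^2+\|q+\tilde Sy_\perp\|^2 .$$

Set $X_{k+1}=(\|q\|^2+\|y_\perp\|^2)^{1/2}$. The limiting Gram matrices in (5) are nonsingular. So, uniformly in $y$, we have $e_j\cdot\sum_l\vartheta_lZ^l=X_j+o(1)$ and $\sum_{j\le k+1}X_j^2=1+o(1)$.

We use Gordon's min-max theorem [27], with $\|\cdot\|^2=\max_u(2u^T\cdot-\|u\|^2)$. It says that, up to a factor 2 in probability, a lower bound on $\min_y\{\|q+\tilde Sy_\perp\|^2+\text{a known continuous function of }y\}$ follows from the same bound with the first term replaced by

$$\Big(\big\|q+\|y_\perp\|g'/\sqrt N\big\|+g^{k+1}\cdot y_\perp/\sqrt N\Big)_+^2 .$$

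Here $g'\in\mathcal P^\perp$ and $g^{k+1}\in\mathbb R^K$ are fresh standard Gaussians. The replacement equals $(X_{k+1}+Y_{k+1})_+^2+o(1)$, where $Y_{k+1}=g^{k+1}\cdot y/\sqrt N$. We include the minimum over $m\in\mathcal B(c,2\delta)$ in the known function. Before doing so, we lower the diagonal of (3) by using $d_i=\max(1-m_i^2,\delta)$.

Fix a small $\zeta>0$ and put $\rho=\sigma^2(\gamma-\zeta)\in(0,1)$. For $1\le j\le k+1$ use

$$(X+Y)^2\ge\rho X^2-\frac\rho{1-\rho}Y^2,$$

which also holds for $(X+Y)_+^2$ when $X\ge0$. Introduce

$$u=b-c,\qquad \tilde g=\sqrt\gamma\,u+g^0,\qquad \langle f,y\rangle=\frac{f\cdot y}{\sqrt K},\qquad \chi=\frac\alpha{(\gamma-\zeta)^{-1}-\sigma^2}.$$

Then $X_0=\sqrt{\alpha\gamma}\langle u,y\rangle+o_k(1)$. Up to $O(\delta)+o_k(1)$, the comparison value of $y^T\nabla^2F(m)y$ is at least

$$\sum_i\Big(\frac1{d_i}-\zeta\Big)y_i^2+\alpha a^2\langle\tilde g,y\rangle^2-\alpha\gamma(\gamma-\zeta)\langle u,y\rangle^2-2\alpha\gamma^2\langle c,y\rangle^2-\chi\sum_{j=1}^{k+1}\langle g^j,y\rangle^2. \tag{6}$$

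*Step 3: positivity of (6), and (a).* Rescale $y$ so that the first sum becomes a squared norm, which is at least $1/2$. The eigenvalues of the form other than 1 are then those of $I+G^{1/2}\Theta G^{1/2}$. Here $\Theta$ is the diagonal matrix of the coefficients in (6), and $G$ is the Gram matrix of $\tilde g,u,c,g^1,\dots,g^{k+1}$ with weights $K^{-1}d_i/(1-\zeta d_i)$.

Unit linear combinations of these vectors have empirical fourth moments that are asymptotically bounded independently of $k$. By Cauchy–Schwarz, $G$ is within $O(\delta)+o_k(1)$, in operator norm, of the Gram matrix in the scalar model

$$c=\tanh\big(\gamma+t+\sqrt\gamma\,g^0+\sqrt t\,g\big),\qquad u=1-c,\qquad d=1-c^2 .$$

The constant in $O(\delta)$ does not depend on $k$. Since $\|G^{1/2}-G'^{1/2}\|\le\|G-G'\|^{1/2}$, it suffices to treat the scalar model. There the directions $g^j$, $j\ge1$, decouple.

Each of these directions is positive if $\alpha E[d/(1-\zeta d)]<(\gamma-\zeta)^{-1}-\sigma^2$. The two sides are $\alpha V+\alpha\psi\zeta$ and $\alpha V+\zeta/\gamma^2$, up to $O(\zeta^2)$. So the inequality holds for small $\zeta>0$.

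By continuity, the remaining block may be checked at $\zeta=0$. Let $(f,f')=E[d\,ff']$. Gaussian integration by parts and the identity $E[dc]=E[dc^2]$ give

$$(u,u)=\psi,\qquad (u,c)=(u,\tilde g)=0,\qquad (c,c)=V-\psi,$$

$$(c,\tilde g)=\sqrt\gamma\,(3\psi-2V),\qquad (\tilde g,\tilde g)=V+\gamma(4V-7\psi).$$

The direction $u$ is positive because $\Lambda_*:=\alpha\gamma^2\psi<1$. The block of $c$ and $\tilde g$ is positive if and only if

$$2\alpha\gamma^2\left[(c,c)-\frac{(c,\tilde g)^2}{\sigma^2/\alpha+(\tilde g,\tilde g)}\right]<1 .$$

Put $W=\alpha\gamma^2(2V-3\psi)$. The positive denominator above equals $(1-\Lambda_*+2W)/(\alpha\gamma)$, so the condition becomes

$$(1-\Lambda_*-W)(1-\Lambda_*+2W)+2W^2=(1-\Lambda_*)\big(1-2\alpha\gamma^2(2\psi-V)\big)>0 .$$

This holds by Lemma 1, as $\gamma\le\gamma+t$. Fix $\zeta$, and then $\kappa$ and $\delta$. The Hessian bound follows for all large $k$. Finally, $\Lambda=\Lambda_*+O(\delta)+o_k(1)$ on the ball, which completes (a).

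*Step 4: proof of (c).* Let $I_1(s)$ be the mutual information of the single-user binary channel at SNR $s$, so that $I_1'=v/2$ [28]. For every load, it is proved in [8] (see also [7]) that

$$\frac1KI(b;r\mid S)\to i(a^2)=\min_{\gamma>0}\Big\{I_1(\gamma)+\frac1{2\alpha}\Big(\frac\gamma{a^2}-1-\ln\frac\gamma{a^2}\Big)\Big\}. \tag{7}$$

We apply an area argument in the manner of [29]. Let $e_K(t)=K^{-1}E\|b-m(\pi_{tb+B_t})\|^2$. The I-MMSE identity [28] gives $\frac12\int_0^\infty e_K\,dt\to\ln2-i(a^2)$.

Replace $I_1(\gamma)$ by $I_1(\gamma+t)$ in (7). The minimum then has derivative $V_*(t)/2$ in $t$ and tends to $\ln2$. So $\frac12\int_0^\infty V_*\,dt=\ln2-i(a^2)$ as well. Step 1 gives $\limsup e_K\le V_*$, and $e_K\le v$. Hence

$$e_K\to V_*\quad\text{in }L^1(0,\infty). \tag{8}$$

Fix $\eta'>0$. For $s>0$ define

$$\ell(x)=E_{g'}\Phi(h+sx+\sqrt s\,g')-\Phi(h),$$

so that $|\ell|\le(s+\sqrt s)K$. By (4) and (8), $E\ell(b)\le sK(1-V/2+\eta'/2)$ if $s$ is small and $K$ is large.

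Both $\ell(b)/K$ and $b^Tc/K$ are Lipschitz in the instance, on the bounded sets considered above. By (P), they concentrate exponentially. Thus, except with exponentially small probability, $x=b$ satisfies

$$\ell(x)\le sK(1-V/2+\eta'),\qquad x^Tc\ge K(1-V_{k+1}-\eta'). \tag{9}$$

Given the instance, $b$ has law $\pi_h$. By Markov's inequality, w.h.p. the words violating (9) have $\pi_h$-mass at most $e^{-c_0K}$ for some $c_0>0$. If $D(\nu\|\pi_h)\le2\varepsilon K$, their $\nu$-mass is therefore $O(\varepsilon)$.

On the other hand, let $h'=sx+\sqrt s\,g'$. The log-likelihood ratio between the laws of $h'$ under $x\sim\nu$ and under $x\sim\pi_h$ is $\Phi_\nu-\Phi_{\pi_h}$. Data processing, (4) and Jensen's inequality give

$$E_\nu\,\ell\ge E\,\Phi_\nu(h')-D(\nu\|\pi_h)\ge sK\big(1-V(m(\nu))/2\big)-2\varepsilon K .$$

Comparison with (9) shows that

$$\|m(\nu)\|^2\le K\big(1-V+2\eta'+O(\varepsilon)\big),\qquad m(\nu)^Tc\ge K\big(1-V_{k+1}-\eta'-O(\varepsilon)\big).$$

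Also $\|c\|^2/K\to1-V_{k+1}$. Thus $\|m(\nu)-c\|^2/K\le V_{k+1}-V+5\eta'+O(\varepsilon)$. Choose $k$, then $\eta'$, then $\varepsilon$. □

Given constants $\kappa,\varepsilon,R$, call $h$ *regular* for $(a,S,r)$ if $\|S\|\le3$, $\|r\|+\|h\|\le R\sqrt K$, and there are $\hat m\in(-1,1)^K$ and $\delta>0$ such that:

- $\nabla F(\hat m)=h$ and $\Lambda(\hat m)\le1-\kappa$;
- $\nabla^2F\succeq\kappa I$ on $\mathcal B(\hat m,\delta)$;
- $D(\nu\|\pi_h)\le\varepsilon K$ implies $m(\nu)\in\mathcal B(\hat m,\delta/4)$.

The point $\hat m$ is unique. Indeed, any two candidates are close to $m(\pi_h)$, so both lie in the larger of their two balls, where $\nabla F$ is injective. Since $m(\pi_h)$ is continuous in $h$, the same comparison shows that $\hat m(h)$ agrees locally with the branch given by the inverse function theorem. Thus

$$\Psi(h)=h^T\hat m-F(\hat m)$$

is smooth on the interior of the regular set, with $\nabla\Psi=\hat m$ and $\nabla^2\Psi=(\nabla^2F(\hat m))^{-1}$.

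*Lemma 6*: Given $\bar a$ and $T$, there are $\kappa,\varepsilon,R,c_0>0$ such that the following holds for each $a\le\bar a$ and large $K$. With probability at least $1-e^{-c_0K}$, every point within distance 1 of the path $\{tb+B_t:t\le T\}$ is regular.

*Proof*: Fix $(a_0,t_0)\in[0,\bar a]\times[0,T]$, and apply Lemma 5 with $\eta=\min(\delta/8,\kappa\delta/16)$. Consider any instance within a sufficiently small constant distance of a bounded instance satisfying (a)–(c). By the perturbation bounds:

- $\nabla^2F\succeq\kappa I$ and $\Lambda\le1-\kappa$ on $\mathcal B(c,2\delta)$;
- $\|\nabla F(c)-h\|\le\kappa\delta\sqrt K/8$;
- (c) holds with $\varepsilon$ in place of $2\varepsilon$.

The minimizer of $F(m)-h^Tm$ on $\mathcal B(c,2\delta)$ then lies in $\mathcal B(c,\delta/8)$. It lies in the open cube because $\varphi'$ diverges at $\pm1$. So it is a critical point, and the instance is regular.

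By (P), except with exponentially small probability, all instances within some constant distance of the one at $(a_0,t_0)$ are regular. Use the same $S,b,w,B$ for all $(a,t)$. By the Brownian maximal inequality, this neighborhood contains the instances for all $(a,t)$ in a fixed neighborhood of $(a_0,t_0)$, again with exponentially small exception. Finitely many such neighborhoods cover $[0,\bar a]\times[0,T]$. Take the worst of their constants. □

*Proof of Theorem 1*:

W.h.p. $\|r\|\le3\bar a\sqrt K+2\sqrt N$. By (3), any regular $h$ then satisfies $\|\tanh^{-1}\hat m-h\|\le C_1\sqrt K$, with $C_1=C_1(\alpha,\bar a)$. If also $\|h-Tx\|\le2\sqrt{TK}$ for a word $x$, then

$$V(\hat m)\le4(C_1+2\sqrt T)^2/T^2+\mathrm{sech}^2(T/2).$$

Choose $T\ge9\bar a^2$ so that this bound is at most $v_0$. Take $\kappa,\varepsilon,c_0$ from Lemma 6, and put $\varepsilon_0=\min(\varepsilon/3,c_0/4)$.

Fix $(S,r)$. Let $\mathbb P$ and $\mathbb Q$ be the laws of $h_t=tx+B_t$ for $x\sim\pi$ and $x\sim\mu$, respectively. Given $(S,r)$, the word $b$ has law $\pi$. So w.h.p. the event of Lemma 6 fails with $\mathbb P$-probability at most $e^{-c_0K/2}$. Since $\mathbb Q\le e^{\varepsilon_0K}\mathbb P$, it fails with $\mathbb Q$-probability $o(1)$. We work under $\mathbb Q$ from now on.

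Let $\mathcal L_t=d\mathbb Q/d\mathbb P$ on paths up to time $t$. Then $\mu_t/\pi_{h_t}=(\mu/\pi)/\mathcal L_t$. Let $\tau$ be the first time at which $\mathcal L_t\le e^{-\varepsilon K/3}$ or $h_t$ is within distance $1/2$ of the nonregular set. Since $1/\mathcal L_t$ is a martingale of mean one, $\mathbb Q(\tau\le T)=o(1)$.

For $t\le\tau$, write $m_t=m(\mu_t)$ and $\hat m_t=\hat m(h_t)$, and define

$$G_t=\mathcal F(\mu_t)-h_t^Tm_t+\Psi(h_t)=D(\mu_t\|\pi_{h_t})+\Psi(h_t)-\Phi(h_t).$$

Then $|G_t|\le CK$.

*Lower bound on $G_t$.* We have $\mu_t\le e^{2\varepsilon K/3}\pi_{h_t}$. Decompose $\mu_t$ by Lemma 2. A component of weight at least $e^{-\varepsilon K/3}$ is at most $e^{\varepsilon K}\pi_{h_t}$, so its mean lies in the ball of strong convexity. The other components have total weight at most $2^{\sqrt K}e^{-\varepsilon K/3}$. Strong convexity and Jensen's inequality give

$$G_t\ge\frac\kappa2\|m_t-\hat m_t\|^2-o(K). \tag{10}$$

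*Drift of $G_t$.* We have

$$\mathcal F(\mu_t)-h_t^Tm_t=E_{\mu_t}[U+\ln\mu]-\Phi_\mu(h_t),$$

and the first term on the right is a martingale. By (3) and Lemma 3, $\mathrm{tr}\,\nabla^2\Psi\ge K-\|\hat m_t\|^2-o(K)$. By Itô's formula, (4) and (10), the drift of $G_t$ is

$$\hat m_t^Tm_t+\tfrac12\mathrm{tr}\,\nabla^2\Psi-\tfrac12\big(K+\|m_t\|^2\big)\ \ge\ -\tfrac12\|m_t-\hat m_t\|^2-o(K)\ \ge\ -G_t/\kappa-o(K).$$

Therefore $G_0\le E[e^{(\tau\wedge T)/\kappa}G_{\tau\wedge T}]+o(K)$. With probability $1-o(1)$ we have $\tau>T$ and $V(\hat m_T)\le v_0$. On this event, Lemma 4 gives $\Psi(h_T)\le\Phi(h_T)+o(K)$. Hence

$$G_0\le e^{T/\kappa}\,E\,D(\mu_T\|\pi_{h_T})+o(K). \tag{11}$$

*Terminal bound.* This step is standard [16]. Put $J=TI-a^2S^TS\succeq0$. Observing $h_T$ is equivalent to observing both $h'=Jx+J^{1/2}g_1$ and $(TI-J)x+(TI-J)^{1/2}g_2$, with independent standard Gaussians $g_1,g_2$. Given $h'$ alone, the conditional law under $\pi$ is a product measure, because the quadratic terms cancel.

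By the chain rule, conditioning two laws on the output of a common channel cannot increase their expected relative entropy. Using this fact, Han's inequality for product measures, and the same fact again, we get

$$E\,D(\mu_T\|\pi_{h_T})\le E\,D\big(\mu(\cdot|h')\|\pi(\cdot|h')\big)\le\sum_iE\,D\big(\mu(\cdot|x_{-i},h')\|\pi(\cdot|x_{-i},h')\big)\le\mathcal E(\mu).$$

Taking $\mu=\pi$ in (10) and (11) gives $|\Psi(0)-\Phi(0)|=o(K)$ and $\|m(\pi)-\hat m_0\|^2=o(K)$. For general $\mu$ it follows that $G_0=D(\mu\|\pi)+o(K)$. Now (11) proves the first inequality, and (10) proves the second. □

*Proof of Theorem 2*:

Let $\pi_j$ be the posterior for $(a_j,r_j)$. Its energy is $\frac12\|(r-aSx)\sin\theta_j+z\cos\theta_j\|^2$. W.h.p., consecutive energies differ by at most $CK/n$ at every $x$. Fix $n$ so large that $\pi_{j-1}\le e^{\varepsilon_0K/2}\pi_j$. W.h.p., Theorem 1 holds for all of $\pi_1,\dots,\pi_n$.

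A Gibbs update for $\pi_j$ preserves the bound $\mu\le e^{\varepsilon_0K}\pi_j$. By the chain rule and convexity, it lowers $D(\mu\|\pi_j)$ by at least $\mathcal E(\mu)/K$. So a stage started from $\nu'_{j-1}\le e^{\varepsilon_0K/2}\pi_{j-1}$ ends at a law $\nu_j\le e^{\varepsilon_0K}\pi_j$ with

$$D(\nu_j\|\pi_j)\le\varepsilon_0Ke^{-L/C}+o(K).$$

By Markov's inequality, the set $\{\nu_j>e^{\varepsilon_0K/4}\pi_j\}$ has $\nu_j$-mass at most $4e^{-L/C}+o(1)$. We may assume this is below $1/2$, since for bounded $L$ the claims hold on enlarging $C$. Let $\nu_j'$ be $\nu_j$ conditioned on the complement of that set. Then $\nu'_j\le e^{\varepsilon_0K/2}\pi_j$.

The induction starts from $\nu_0'=\pi_0$, the uniform law. It shows that $\mu_n$ and $\nu_n$ are within $4ne^{-L/C}+o(1)$ in total variation. Since $|\ln\pi|\le CK$, continuity of entropy gives (i).

Theorem 1, applied to $\nu_n$, gives $\|m(\mu_n)-m(\pi)\|^2\le CKe^{-L/C}+o(K)$. Averaging $M$ runs adds a variance of at most $K/M$. This proves (ii).

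Given the data, the error probability of $\mathrm{sign}(\bar x_i)$ exceeds the minimum by at most $|\bar x_i-m_i(\pi)|$. It remains to identify the minimum BER. By (8) and the monotonicity of $e_K$, we have $e_K(0)\to V_*(0)$. For the AMP iterate $c$ at $t=0$, this gives $K^{-1}E\|c-m(\pi)\|^2\to V_{k+1}-V_*(0)$. The BER of $\mathrm{sign}(c)$ tends to $Q(\sqrt{\gamma_k})$. Letting $k\to\infty$ proves (iii). □

*Proof of Theorem 3*:

The descent argument follows the lines of [1], [14]. By the standard restricted isometry bound, w.h.p. every vector $y$ with $e\le pK$ nonzero entries satisfies

$$\big|\|Sy\|^2-\|y\|^2\big|\le\delta_e\|y\|^2,\qquad \delta_e=C\sqrt{(e/K)\ln(3K/e)} .$$

Here the constant $p>0$ is chosen so that $\delta_e\le1/6$.

Let $\pi'$ be the posterior at amplitude $a'$. We have $\pi'(x)\le\sqrt{\pi'(x)/\pi'(b)}$, and the right side has expectation $(1+a'^2\|x-b\|^2/4N)^{-N/2}$. So the expected mass of words with at least $pK/7$ errors is at most $2^K(1+\alpha a'^2p/7)^{-N/2}$. This is below $e^{-K}$ for a large constant $a'$. By Theorem 2(i), $D(\mu_n\|\pi')=o(K)$. Thus the DA output has fewer than $pK/7$ errors w.h.p.

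Put $t_i=-b_is_i^Tw/a$. Given $w$, these are i.i.d. Gaussian with variance $\|w\|^2/(Na^2)$. Gaussian tail bounds show that w.h.p. $\max_i|t_i|\le1-2/\ln K$, and that at most $K^{19/20}$ of the $|t_i|$ exceed $1/4$.

Let $x$ have error set $J$ with $|J|=e$, and let $b_J$ be $b$ with its entries outside $J$ set to zero. Then

$$X:=\frac{U(x)-U(b)}{2a^2}=\|Sb_J\|^2-\sum_{i\in J}t_i .$$

The decreases of $X$ obtained by correcting the bits of $J$ individually sum to

$$Y=2\|Sb_J\|^2-\sum_{i\in J}\|s_i\|^2-\sum_{i\in J}t_i\ge(1-3\delta_e)e-\sum_{i\in J}|t_i| .$$

If $1\le e\le K/\ln^4K$, then $3\delta_e\le1/\ln K$, so $X,Y\ge e/\ln K$. If $K/\ln^4K<e\le pK$, then $\sum_{i\in J}|t_i|\le e/3$, so $X\ge e/2$ and $Y\ge e/6$. In both ranges $X\le3e$.

LAS starts with $X\le3pK/7$ and never increases $X$. It therefore never reaches $e=\lfloor pK\rfloor$. Each step lowers $X$ in conditional mean by at least $Y/K\ge X/(3K\ln K)$. After $6K\ln^2K$ steps, the mean of $X$ over the random choices of bits is at most $1/K$. Every wrong word in this region has $X\ge1/\ln K$, so Markov's inequality completes the proof. □

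*Proof of Theorem 4*:

The function $i$ in (7) is concave, as a limit of concave functions. Suppose it were differentiable everywhere. Then the minimizer in (7) would be unique and continuous in $a$, and it would run from $0$ to $\infty$. It would pass through a point with $\alpha\gamma^2\psi(\gamma)>1$, where the minimized function has negative second derivative. This is impossible. So $i$ has one-sided slopes $i'_->i'_+$ at some $a_c^2>0$.

Let $r=(a_c+\eta)Sb+w$ and $r'=(a_c-\eta)Sb+w$. Compare the DA detector run on $r$ with the same detector run on $r'$. In any given state, their fields $f_i$ differ by at most $a|s_i^T(r-r')|$. Fields $f,f'$ give update laws with relative entropy at most $(f-f')^2/2$. The chain rule over all $nLMK$ updates gives

$$I(b;\bar x\mid r',S)\le C\,nLM\,\eta^2K .$$

Let $r''=\sqrt\varrho\,Sb+w''$ with fresh noise $w''$ and $\varrho=a_c^2-(a_c-\eta)^2$. Together, $r'$ and $r''$ are equivalent to one observation at SNR $a_c^2$. By the chain rule and the Gaussian maximum entropy bound,

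$$I(b;r''\mid r',S)\le I(b;\bar x\mid r',S)+\frac\varrho2\,E\|S(b-\bar x)\|^2 .$$

By concavity, the left side is at least $\varrho Ki'_--o(K)$. Also,

$$E\|S(b-\bar x)\|^2=E\|S(b-m(\pi))\|^2+E\|S(\bar x-m(\pi))\|^2 .$$

The I-MMSE identity and concavity bound the first term on the right by $2Ki'_++o(K)$. Since $\varrho\ge a_c\eta$ for $\eta\le a_c$,

$$\liminf_K\frac1{2K}E\|S(\bar x-m(\pi))\|^2\ge i'_--i'_+-C\,nLM\,\eta .$$

The norm $\|S\|$ is bounded by a constant outside an event whose contribution is negligible. The theorem follows for small $c_0$. □
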